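\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Bessel's inequality and a short proof of the free HSI inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the free HSI inequality of Fathi and Nelson, starting from the definitions. The relative free Fisher information and the squared free Stein discrepancy are the squared lengths of two orthogonal vectors, and the theorem follows from one application of Bessel's inequality. The same argument gives a stronger inequality, which is an equality for centered free semicircular tuples of any variance.
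\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The HSI inequality}

The Gaussian logarithmic Sobolev inequality (LSI) of Stam \cite{Sta59} and Gross \cite{Gr75} bounds the relative entropy $H$ of a probability measure by half of its relative Fisher information $I$. Ledoux, Nourdin and Peccati \cite{LNP15} strengthened it by bringing in the Stein discrepancy $\Sigma$. Their HSI inequality reads
\[
	H\leq \frac{\Sigma^2}{2}\log\left(1+\frac{I}{\Sigma^2}\right).
\]
In free probability, the Gaussian measure is replaced by a free semicircular tuple, and entropy and Fisher information by the non-microstates quantities of Voiculescu \cite{VoiV}. The free LSI is due to Biane and Speicher \cite{BS01}, and the free HSI inequality to Fathi and Nelson \cite[Theorem 2.6]{FN17}.

The proofs in \cite{LNP15,FN17} follow the Ornstein--Uhlenbeck flow. By de Bruijn's formula and the convergence of the entropy at infinite time, $H$ is the integral of the Fisher information along the flow. This integrand is estimated twice, by separate computations: once by $I$ and once by $\Sigma$. The integral is then cut in two, one estimate is used on each piece, and the cutting point is optimized. The later variants that we know of \cite{Fat18,CTW21,Die23} rest on the same pair of estimates, or on analogues of them.

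\subsection*{A proof by orthogonality}

One estimate is enough. Let $X$ have conjugate variables $\Xi$ and optimal free Stein kernel $A$, and let $S$ be a standard semicircular tuple free from $X$. The vectors $\Xi-X$ and $(\one-A)\#S$ have squared lengths $I$ and $\Sigma^2$, and their conditional expectations given $X+\sqrt t S$ are proportional: they equal $\eta_t$ and $\sqrt t\,\eta_t$, say. The point of this note is that the two vectors are also \emph{orthogonal}. Bessel's inequality therefore gives
\[
	\|\eta_t\|^2\leq \left(\frac1I+\frac{t}{\Sigma^2}\right)^{-1}.
\]
After expanding a square, the definition of free entropy says that $2H=\int_0^\infty\|\eta_t\|^2(1+t)^{-2}\,dt$, and the HSI inequality follows by integrating.

There is no separate proof of the decay of Fisher information, no cutting of the integral and no optimization. We also need neither the derivative of the entropy nor its limit along a flow, and we use no unbounded operators and no result on the absence of algebraic relations. From free probability we take only the definition of freeness and two textbook facts about semicircular tuples. Evaluating the last integral exactly gives a sharp form of the inequality (Section \ref{sec:sharp}), which to our knowledge is new.

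Several ingredients are known, and are reproved so that the argument is complete. The integration by parts formulas of Section \ref{sec:ibp} go back to Voiculescu \cite[Section 3]{VoiV} and Shlyakhtenko \cite[Section 2.2]{Shl04}. Lemma \ref{lem:free} is proved, by essentially the same argument, by Charlesworth and Nelson \cite[Section 2.1]{CN19}. The vector $(\one-A)\#S$ is the one used in \cite[Lemma 2.4]{FN17} and in C\'ebron's version of that lemma \cite[Section 2.3]{Ceb18}, which are the closest earlier arguments. Its classical ancestor is due to Nourdin, Peccati and Swan \cite{NPS14}. Finally, comparing two orthogonal vectors with proportional conditional expectations is the idea behind Stam's inequality for Fisher information \cite{Sta59,Bla65} and its free version \cite[Proposition 6.5]{VoiV}. Our contribution is to apply that idea with a Stein kernel supplying one of the two vectors.

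\section{Definitions and Notation}

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, the tuple $X=(x_1,\ldots,x_n)\in M^n$ has self-adjoint entries, and $\rho>0$. The reference potential is $V_\rho=\frac\rho2\sum_j T_j^2$.

\subsection{Norms and non-commutative derivations}

We give $L^2(M)$ the inner product $\ip{a}{b}=\tau(b^*a)$, and write $L^2(X)$ for the closure of the polynomials in $X$. We identify $L^2(M\bar\otimes M^{op})$ with the Hilbert space $L^2(M)\otimes L^2(M)$. Inner products of tuples and of matrices are summed over the entries, and $\|\cdot\|$ always denotes the corresponding Hilbert space norm. The $n\times n$ diagonal matrix with diagonal entries $1\otimes1$ is denoted by $\one$.

Let $T=(T_1,\ldots,T_n)$ and $T'=(T_1',\ldots,T_n')$ be non-commuting indeterminates. The free difference quotients are the linear maps on $\C\langle T,T'\rangle$ given on monomials by
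\[
	\partial_k w=\sum_{w=aT_kb}a\otimes b,\qquad \partial'_k w=\sum_{w=aT'_kb}a\otimes b.
\]
They obey the Leibniz rule for the actions $f\cdot(a\otimes b)\cdot g=fa\otimes bg$. For a tuple of polynomials $F=(f_1,\ldots,f_n)$ we set $\J F=(\partial_kf_j)_{j,k}$ and $\J'F=(\partial'_kf_j)_{j,k}$. Polynomials are always differentiated first and evaluated afterwards.

\subsection{Free Fisher information and free Stein discrepancy}

Both quantities are defined by a relation of the following type (compare the partial conjugate variables of \cite{Shl04}).

\begin{defi}
We call $(U,B)$ a \emph{conjugate pair for $X$} if $U\in L^2(X)^n$, $B\in M_n(L^2(X)\otimes L^2(X))$, and
\begin{equation}\label{eq:pair}
	\ip{U}{P(X)}=\ip{B}{[\J P](X)}\qquad\text{for all }P\in\C\langle T\rangle^n.
\end{equation}
Conjugate pairs form a vector space.
\end{defi}

If $(\Xi,\one)$ is a conjugate pair, the entries of $\Xi$ are the \emph{conjugate variables} of $X$. The \emph{free Fisher information} and its relative version are then
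\[
	\Phi^*(X)=\|\Xi\|^2,\qquad I:=\Phi^*(X\mid V_\rho)=\|\Xi-\rho X\|^2.
\]
Both are $+\infty$ if there is no such $\Xi$. Taking $P=T$ in \eqref{eq:pair} shows that $\ip{\Xi}{X}=n$.

A \emph{free Stein kernel} for $X$ relative to $V_\rho$ is a matrix $A\in M_n(L^2(M)\otimes L^2(M))$ such that \eqref{eq:pair} holds with $U=\rho X$ and $B=A$. The \emph{free Stein discrepancy} is the infimum over these kernels
\[
	\Sigma:=\Sigma^*(X\mid V_\rho)=\inf_A\|\one-A\|\in[0,+\infty].
\]
If $\Sigma<\infty$, the kernels form a closed affine subspace, so the infimum is attained. The entrywise projection onto $L^2(X)\otimes L^2(X)$ fixes $\one$ and each $[\J P](X)$, so it sends a minimizer to a minimizer. Hence there is a conjugate pair $(\rho X,A)$ with $\|\one-A\|=\Sigma$. In particular, $\Sigma=0$ forces $\Xi=\rho X$ and $I=0$.

\subsection{Relative non-microstates free entropy}

Enlarging $M$ if necessary, let $S=(s_1,\ldots,s_n)$ be a tuple of free centered semicircular elements of variance $1$, free from $X$, and put
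\[
	X_t=X+\sqrt t\,S.
\]
The two facts about semicircular tuples that we use are the following (see \cite{MS17}). First, $(S,\one)$ is a conjugate pair for $S$; this is the Schwinger--Dyson equation, and by scaling it gives $\Phi^*(\sqrt vS)=n/v$. Second, if $S'$ is a free copy of $S$, then $\sqrt vS+\sqrt tS'$ has the law of $\sqrt{v+t}\,S$.

The \emph{non-microstates free entropy} and its relative version are
\[
	\chi^*(X)=\frac12\int_0^\infty\left(\frac{n}{1+t}-\Phi^*(X_t)\right)dt+\frac n2\log(2\pi e),\qquad
	\chi^*(X\mid V_\rho)=\frac\rho2\|X\|^2-\chi^*(X).
\]
For the tuple $\rho^{-1/2}S$, the Fisher information under the integral equals $n\rho/(1+\rho t)$. Subtracting the two definitions, we find that $H:=\chi^*(X\mid V_\rho)-\chi^*(\rho^{-1/2}S\mid V_\rho)$ is given by
\begin{equation}\label{eq:H}
	2H=\rho\|X\|^2-n+\int_0^\infty\left(\Phi^*(X_t)-\frac{n\rho}{1+\rho t}\right)dt.
\end{equation}

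\section{The Free HSI Inequality}

\subsection{Integration by parts}\label{sec:ibp}

The first lemma says that variables free from $X$ may be treated as constants in \eqref{eq:pair}.

\begin{lem}\label{lem:free}
Let $(U,B)$ be a conjugate pair for $X$, and let $Z\in M^n$ be a self-adjoint tuple free from $X$. Then
\[
	\ip{U}{F(X,Z)}=\ip{B}{[\J F](X,Z)}\qquad\text{for all }F\in\C\langle T,T'\rangle^n.
\]
\end{lem}

\begin{proof}
Consider words $w=p_0q_1p_1\cdots q_mp_m$ with $p_i\in\C\langle T\rangle$ and $q_i\in\C\langle T'\rangle$, and call $m$ the length. Call $w$ \emph{reduced} if every factor other than $p_0$ and $p_m$ has trace zero at $(X,Z)$. Centering such a factor changes $w$ by a multiple of a shorter word, so reduced words span $\C\langle T,T'\rangle$. We may thus assume that $F$ has a single non-zero entry, which is a reduced word $w$. For $m=0$ the claim is \eqref{eq:pair}.

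A reduced word of length $m\geq1$, evaluated at $(X,Z)$, is orthogonal to $L^2(X)$. Indeed, for a polynomial $a$ in $X$ we have $\tau(a^*w)=\tau(c\,q_1p_1\cdots q_m)$ with $c=p_ma^*p_0$, and this vanishes by freeness on writing $c=(c-\tau(c))+\tau(c)$. So the left side of the claim is zero. By the Leibniz rule, $\partial_kw$ is a sum of tensors
\[
	p_0q_1\cdots q_i\,a\ \otimes\ b\,q_{i+1}\cdots q_mp_m,\qquad a,b\in\C\langle T\rangle,\quad 0\leq i\leq m.
\]
The two legs are reduced words of lengths $i$ and $m-i$, so at least one of them is orthogonal to $L^2(X)$. Hence the right side is zero as well.
\end{proof}

For polynomials $a,b$ in $X$ write $(a\otimes b)\#s=asb$. For a matrix $B$ whose entries are finite sums of such tensors, let $B\#S$ be the tuple with entries $\sum_kB_{jk}\#s_k$; thus $\one\#S=S$. Let $\E_t$ be the orthogonal projection of $L^2(M)^n$ onto $L^2(X_t)^n$.

\begin{lem}\label{lem:ibp}
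The map $B\mapsto B\#S$ extends to an isometry on $M_n(L^2(X)\otimes L^2(X))$, whose range is orthogonal to $L^2(X)^n$. If $(U,B)$ is a conjugate pair for $X$ and $t>0$, then
\begin{equation}\label{eq:ibp}
	\ip{U}{P(X_t)}=\ip{B}{[\J P](X_t)}=\frac1{\sqrt t}\ip{B\#S}{P(X_t)}\qquad\text{for all }P\in\C\langle T\rangle^n.
\end{equation}
In particular, $\E_t(B\#S)=\sqrt t\,\E_tU$.
\end{lem}

\begin{proof}
Lemma \ref{lem:free}, applied to the conjugate pair $(S,\one)$ for $S$, gives $\ip{s_k}{f}=\ip{1\otimes1}{\partial_k'f}$ for every $f\in\C\langle T,T'\rangle$, with evaluation at $(X,S)$ understood. For polynomials $a,b$ in $X$, traciality then yields
\[
	\ip{as_kb}{f}=\ip{s_k}{a^*fb^*}=\ip{1\otimes 1}{a^*\cdot\partial_k'f\cdot b^*}=\ip{a\otimes b}{\partial_k'f}.
\]
Summing over entries, we get for every $B$ with polynomial entries
\begin{equation}\label{eq:S}
	\ip{B\#S}{F(X,S)}=\ip{B}{[\J'F](X,S)},\qquad F\in\C\langle T,T'\rangle^n.
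\end{equation}
The tuple $B\#S$ is itself of the form $F(X,S)$ with $[\J'F](X,S)=B$, so $\|B\#S\|=\|B\|$. The map and the identity \eqref{eq:S} therefore extend by continuity. Taking $F\in\C\langle T\rangle^n$ shows that $B\#S\perp L^2(X)^n$.

Finally, for $F=P(T+\sqrt t\,T')$ we have $[\J F](X,S)=[\J P](X_t)$ and $\J'F=\sqrt t\,\J F$. The two equalities in \eqref{eq:ibp} are Lemma \ref{lem:free} and \eqref{eq:S} for this $F$.
\end{proof}

\subsection{The HSI inequality via Bessel's inequality}

As in \cite{LNP15,FN17}, the right side below is read as $0$ if $\Sigma=0$, and as $I/(2\rho)$ if $\Sigma=\infty$.

\begin{thm}[{Fathi--Nelson \cite[Theorem 2.6]{FN17}}]\label{thm:HSI}
For every $n$-tuple $X$ of self-adjoint elements of $(M,\tau)$ and every $\rho>0$,
\[
	\chi^*(X\mid V_\rho)-\chi^*(\rho^{-1/2}S\mid V_\rho)\leq\frac12\,\Sigma^*(X\mid V_\rho)^2\log\left(1+\frac{\Phi^*(X\mid V_\rho)}{\rho\,\Sigma^*(X\mid V_\rho)^2}\right).
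\]
\end{thm}

\begin{proof}
If $I=\infty$, then $\Sigma>0$ and the right side is infinite. So let $X$ have conjugate variables $\Xi$, and for $t>0$ put
\[
	U=\Xi-\rho X,\qquad \eta_t=\E_tU.
\]

We first express $H$ through $\eta_t$. Lemma \ref{lem:ibp} for the pair $(\Xi,\one)$ shows that $\Xi_t:=\E_t\Xi$ is the tuple of conjugate variables of $X_t$, and that $\E_tS=\sqrt t\,\Xi_t$. Since $X=X_t-\sqrt tS$, it follows that $\eta_t=(1+\rho t)\Xi_t-\rho X_t$. Expanding the square, with $\ip{\Xi_t}{X_t}=n$ and $\|X_t\|^2=\|X\|^2+nt$, gives
\[
	\frac{\|\eta_t\|^2}{(1+\rho t)^2}=\Phi^*(X_t)-\frac{n\rho}{1+\rho t}+\left(\rho\|X\|^2-n\right)\frac{\rho}{(1+\rho t)^2}.
\]
The function $\rho(1+\rho t)^{-2}$ has integral $1$ over $(0,\infty)$, so \eqref{eq:H} becomes
\begin{equation}\label{eq:Heta}
	2H=\int_0^\infty\|\eta_t\|^2\,\frac{dt}{(1+\rho t)^2}.
\end{equation}
As $\|\eta_t\|^2\leq\|U\|^2=I$, this already gives the free LSI $2H\leq I/\rho$, which settles the cases $I=0$ and $\Sigma=\infty$. We may now assume that $I$ and $\Sigma$ are both positive and finite.

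Choose a conjugate pair $(\rho X,A)$ with $\|\one-A\|=\Sigma$, and put $W=(\one-A)\#S$. By subtraction, $(U,\one-A)$ is a conjugate pair, so Lemma \ref{lem:ibp} gives
\[
	W\perp U,\qquad\|W\|=\Sigma,\qquad\E_tW=\sqrt t\,\eta_t.
\]
Thus $\ip{\eta_t}{U}=\|\eta_t\|^2$ and $\ip{\eta_t}{W}=\sqrt t\,\|\eta_t\|^2$, and Bessel's inequality reads
\begin{equation}\label{eq:bessel}
	\|\eta_t\|^2\geq\frac{|\ip{\eta_t}{U}|^2}{\|U\|^2}+\frac{|\ip{\eta_t}{W}|^2}{\|W\|^2}=\|\eta_t\|^4\left(\frac1I+\frac t{\Sigma^2}\right).
\end{equation}
Insert the resulting bound on $\|\eta_t\|^2$ into \eqref{eq:Heta}, and substitute $u=t/(1+\rho t)$. Since $du=(1+\rho t)^{-2}dt$ and $u\leq t$,
\begin{equation}\label{eq:final}
	2H\leq\int_0^\infty\left(\frac1I+\frac t{\Sigma^2}\right)^{-1}\frac{dt}{(1+\rho t)^2}
	\leq\int_0^{1/\rho}\left(\frac1I+\frac u{\Sigma^2}\right)^{-1}du
	=\Sigma^2\log\left(1+\frac{I}{\rho\Sigma^2}\right).
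\end{equation}
This is the stated inequality.
\end{proof}

\begin{rem}
If $1+\rho t=e^{2s}$, then $e^{-s}X_t$ is the Ornstein--Uhlenbeck flow at time $s$, and its relative free Fisher information is $e^{-2s}\|\eta_t\|^2$. So \eqref{eq:Heta} is the integrated form of de Bruijn's formula. The two decay estimates of \cite[Lemmas 2.2 and 2.4]{FN17} are what remains of \eqref{eq:bessel} when one or the other of its two terms is discarded.
\end{rem}

\section{A Sharp Form of the Inequality}\label{sec:sharp}

The second inequality in \eqref{eq:final} is strict, and serves only to recover the usual form of the bound. For $r>0$, partial fractions give
\[
	\psi(r):=\int_0^\infty\frac{r\,ds}{(1+rs)(1+s)^2}=\frac{r\,(r\log r-r+1)}{(r-1)^2},
\]
with $\psi(1)=\frac12$. The substitution $s=\rho t$ shows that the first integral in \eqref{eq:final} equals $\Sigma^2\psi(r)$ for $r=I/(\rho\Sigma^2)$. In particular $\psi(r)<\log(1+r)$.

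\begin{cor}
If $I$ and $\Sigma$ are positive and finite, then
\[
	H\leq\frac{\Sigma^2}{2}\,\psi\left(\frac{I}{\rho\Sigma^2}\right).
\]
Equality holds when $X$ has the law of $\sqrt{v/\rho}\,S$ with $v>0$, $v\neq1$, and in that case $I/(\rho\Sigma^2)=1/v$. Hence, for each $n$ and $\rho$, the function $\psi$ is the smallest continuous function on $(0,\infty)$ for which the inequality holds.
\end{cor}

\begin{proof}
The inequality is the first one in \eqref{eq:final}. Let $X$ have the law of $\sqrt{v/\rho}\,S$. Then $\Xi=\rho X/v$, so $I=n\rho(1-v)^2/v$ and $v\one$ is a free Stein kernel. Taking $P=T$ shows that every free Stein kernel satisfies $\ip{A}{\one}=nv$, that is, $A-v\one\perp\one$. So $v\one$ is optimal, $\Sigma^2=n(1-v)^2$, and $I/(\rho\Sigma^2)=1/v$. Finally, $\Phi^*(X_t)=n\rho/(v+\rho t)$, and \eqref{eq:H} gives
\[
	2H=n(v-1-\log v)=\Sigma^2\,\psi(1/v).\qedhere
\]
\end{proof}

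For the remaining variance, $v=1$, the quantities $H$, $I$ and $\Sigma$ all vanish.

\end{document}
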